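\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmi}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\HF}{{\scriptstyle\mathbf H}\mathfrak{F}}
\newcommand{\HaF}[1]{{\scriptstyle\mathbf H}_{#1}\mathfrak{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FP}{\mathrm{FP}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[A short proof of Gandini's bound]{A short proof of Gandini's bound
on the homological finiteness length}
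\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gandini bounded the homological finiteness length of certain $\HF$-groups
with unbounded torsion or infinite Bredon geometric dimension. His argument
rests on theorems of Kropholler and of Kropholler and Mislin, which the bound
in turn implies. We prove the bound directly from textbook facts. The main
step is a compactness argument in a quotient of the derived category. It
replaces complete cohomology, the module of bounded functions and the theorem
of Cornick and Kropholler.
\end{abstract}

\maketitle

\section{Introduction}

In 1998 Kropholler and Mislin proved that a group of type $\FP_\infty$ in the
class $\HF$ of hierarchically decomposable groups has a finite-dimensional
classifying space for proper actions \cite{KM}. Five years earlier Kropholler
had bounded the orders of the finite subgroups of such a group \cite{K}.
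Gandini \cite{Ga} combined these results with Brown's criterion \cite{BrF} to
estimate the \emph{homological finiteness length} $\phi(G)$, the supremum of
the integers $j$ for which $G$ is of type $\FP_j$. The purpose of this note is
to give a short and complete proof of his estimate:

\begin{thmi}
Suppose that a group $G\in\HF$ acts on a contractible CW-complex of dimension
$n$, and that every cell stabiliser is of type $\FP_\infty$. If the finite
subgroups of $G$ have unbounded orders, or if the Bredon geometric dimension
of $G$ is infinite, then $\phi(G)<n$.
\end{thmi}

Applied to a trivial action, the Theorem gives back the two results above, so
the substance of the earlier proof lies in the works it cites. There the
torsion is bounded by means of complete cohomology \cite{K}. Next comes a
theorem of Cornick and Kropholler \cite{CK}: a module that is projective over
all finite subgroups has finite projective dimension. Its proof uses complete
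cohomology again, together with the ring of bounded functions $G\to\Z$, whose
freeness depends on a theorem of N\"obeling. Finally the classifying space is
assembled, either from joins indexed by the poset of non-trivial finite
subgroups \cite{KM} or, in L\"uck's later treatment \cite{L}, from resolutions
over the orbit category.

We need none of these tools, and we do not assume Brown's criterion. Suppose
that $G$ is of type $\FP_n$. In Section~\ref{S2} we factor out the modules
$\Z[G/F]$, with $F$ finite, from the derived category, and observe that $\Z$
becomes zero. Thus $\Z$ is built from finitely many of these modules. Both the
bound on torsion and a vanishing range for the cohomology of all subgroups can
be read off from this one fact. In Section~\ref{S3} the vanishing range is
passed to Weyl groups, and in Section~\ref{S4} the classifying space is
obtained by attaching cells. These two sections adapt known ideas, and the
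remark closing each section records what is borrowed. Section~\ref{S5} points
out that the applications in \cite{Ga} require only Section~\ref{S2}.

\section{Finiteness properties}\label{S2}

We use the basic cohomology of groups as in \cite{Br}. Recall that $G$ is of
type $\FP_n$ if $\Z$ has a projective $\Z G$-resolution $P$ with
$P_0,\dots,P_n$ finitely generated. If this holds for all $n$, then $G$ is of
type $\FP_\infty$, and the functors $H^i(G,-)$ commute with direct sums.

All actions on CW-complexes permute the cells, and $G_\sigma$ denotes the
stabiliser of a cell $\sigma$. When each $G_\sigma$ fixes $\sigma$ pointwise we
speak of a \emph{$G$-CW-complex}. This extra condition is not required of the
action in the Theorem.

Let $\HaF{0}$ be the class of finite groups. For an ordinal $\alpha>0$, a group
$S$ lies in $\HaF{\alpha}$ if there is a finite-dimensional contractible
$S$-CW-complex each of whose stabilisers lies in $\HaF{\beta}$ for some
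$\beta<\alpha$. The union of these classes is $\HF$. Restricting actions shows
that it is closed under taking subgroups.

Let $\D$ be the derived category of all $\Z G$-modules. A full subcategory is
\emph{thick} if it is closed under shifts, cones and direct summands. Let $\T$
be the smallest thick subcategory containing $\Z[G/F]$ for every finite
$F\le G$; it is essentially small. The Verdier quotient $\D\to\D/\T$ is an exact
functor of triangulated categories which sends precisely the objects of $\T$ to
zero, and
\begin{equation}\label{roof}
\Hom_{\D/\T}(A,B)=\varinjlim_{U\to A}\Hom_{\D}(U,B),
\end{equation}
where $U\to A$ runs over the morphisms with cone in $\T$
\cite[Section 2.1]{N}.

For $U\in\D$ and a module $V$, write $\Ext^i_G(U,V)=\Hom_\D(U,V[i])$. Call $U$
\emph{small} if $\Ext^i_G(U,-)$ commutes with direct sums of modules for every
$i\in\Z$. By the five lemma, the small objects form a thick subcategory. It
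contains $\T$, because $\Ext^i_G(\Z[G/F],-)=H^i(F,-)$ and finite groups are of
type $\FP_\infty$.

\begin{lem}\label{small}
If $G$ is of type $\FP_n$ and acts on a contractible CW-complex $X$ of
dimension $n$ with all $G_\sigma$ of type $\FP_\infty$, then $\Z$ is small.
\end{lem}

\begin{proof}
Take $P$ as above and lift the identity of $\Z$ to a chain map $P\to C_*(X)$.
This map vanishes above degree $n$, so its image is finitely generated. Hence
the image lies in $C_*(Y)$ for some $G$-invariant subcomplex $Y$ with finitely
many orbits of cells. The composite $P\to C_*(Y)\to\Z$ is an isomorphism in
$\D$, so $\Z$ is a direct summand of $C_*(Y)$ in $\D$.

Each term of the bounded complex $C_*(Y)$ is a finite sum of modules
$\Ind_{G_\sigma}^G\Z_\sigma$, where $\Z_\sigma$ is the orientation module of
$\sigma$. These are small, since
$\Ext_G^i(\Ind_{G_\sigma}^G\Z_\sigma,V)=H^i(G_\sigma,\Z_\sigma\otimes V)$.
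Therefore $C_*(Y)$ is small, and so is $\Z$.
\end{proof}

The following is the key step.

\begin{thm}\label{thick}
If $G\in\HF$ and $\Z$ is small, then $\Z\in\T$.
\end{thm}

\begin{proof}
For a module $V$ put $h^i(V)=\Hom_{\D/\T}(\Z,V[i])$. Short exact sequences of
modules give long exact sequences for $h^*$. If the cone of $U\to\Z$ lies in
$\T$, then $U$ is small, because $\Z$ and the cone are. So by \eqref{roof} each
$h^i$ is a colimit of functors that commute with direct sums, and hence itself
commutes with direct sums.

We show by induction on $\alpha$ that $h^*(\Z[G/S])=0$ for every subgroup
$S\le G$ in $\HaF{\alpha}$. For $\alpha=0$ this holds because $\Z[G/S]\in\T$.
For $\alpha>0$ take an $S$-CW-complex as in the definition of $\HaF{\alpha}$.
Inducing its augmented chain complex to $G$ gives an exact sequence
\[
0\to A_r\to\dots\to A_0\to\Z[G/S]\to0
\]
in which each $A_j$ is a direct sum of modules $\Z[G/S_\sigma]$. By induction
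$h^*(A_j)=0$ for all $j$, and the long exact sequences give $h^*(\Z[G/S])=0$.

Taking $S=G$, we find that the identity of $\Z$ is zero in $\D/\T$. This means
that $\Z\in\T$.
\end{proof}

Say that a module $V$ over a group $\Gamma$ is \emph{$\FF$-acyclic} if the Tate
cohomology $\widehat H^*(F,V)$ vanishes for every finite $F\le\Gamma$. Free
modules are $\FF$-acyclic, and so is the kernel of a surjection between
$\FF$-acyclic modules. Let $c(\Gamma)$ be the least $d\ge0$ such that
\[
H^i(\Gamma,V)=0\quad\text{for all $i>d$ and all $\FF$-acyclic $V$,}
\]
with $c(\Gamma)=\infty$ if there is no such $d$.

\begin{cor}\label{bounds}
If $G\in\HF$ and $\Z$ is small, then there are integers $d\ge0$ and $m\ge1$
such that $c(S)\le d$ for every subgroup $S\le G$, and the order of every
finite subgroup of $G$ divides $m$.
\end{cor}

\begin{proof}
Consider the objects $U\in\D$ for which there exist $d\ge0$ and $m\ge1$ with
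the following property:
\begin{quote}
for all $S\le G$, all $\Z S$-modules $V$ and all $i>d$, the group
$\Ext^i_S(U,V)$ is annihilated by $m$, and is zero if $V$ is $\FF$-acyclic.
\end{quote}
They form a thick subcategory. Indeed, summands inherit $d$ and $m$, a shift
changes $d$ by at most one, and for the middle term of an exact triangle one
takes the larger of the two values of $d$ and the product of the two values of
$m$. For finite $F$ the module $\Z[G/F]$ has the property with $d=0$ and
$m=|F|$, since
\[
\Ext^i_S(\Z[G/F],V)=\prod_{SgF\in S\backslash G/F}H^i(S\cap gFg^{-1},V).
\]
By Theorem~\ref{thick}, $\Z$ has the property for some $d$ and $m$. In
particular $c(S)\le d$ for all $S$. If $S$ is finite, dimension shifting gives
a module $V$ with $H^{d+1}(S,V)\cong\widehat H^0(S,\Z)=\Z/|S|$, so $|S|$
divides $m$.
\end{proof}

\begin{rem}
Lemma~\ref{small} stands in for Brown's criterion \cite{BrF}. The transfinite
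induction in Theorem~\ref{thick} is the one Kropholler applied to complete
cohomology \cite{K}, and the passage of compactness to a Verdier quotient is
familiar from the Thomason--Neeman localisation theorem \cite[Chapter 4]{N}.
Statements close to Theorem~\ref{thick} are also known. Within his theory of
cofibrant modules, which is based on bounded functions, Benson describes
modules of type $\FP_\infty$ as summands of modules finitely filtered by
modules induced from finite subgroups \cite[Corollary 12.4]{Be}. G\'omez and
Pol \cite{GP} obtain finite permutation resolutions up to retracts, assuming a
finite-dimensional classifying space for proper actions. Our point is that such
a statement can be proved first, in a few lines, and the dimension bounds
deduced from it.
\end{rem}

\section{Quotients by finite normal subgroups}\label{S3}

The next lemma is classical Smith theory; see \cite[Chapter III]{Bre}. We
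include the proof.

\begin{lem}\label{smith}
If $K$ is a finite group and $X$ is a finite-dimensional acyclic
$K$-CW-complex, then $X/K$ is acyclic.
\end{lem}

\begin{proof}
Suppose first that $K=\langle g\rangle$ has prime order $p$, and assume only
that $X$ is $\Fp$-acyclic. Let $C$ and $B$ be the augmented chain complexes of
$X$ and $X^K$ over $\Fp$, and put $t=g-1$, so that $\Fp K=\Fp[t]/(t^p)$. The
cells outside $X^K$ are permuted freely, so there are exact sequences of
complexes
\[
0\to B\oplus tC\to C\xrightarrow{t^{p-1}}t^{p-1}C\to0,\qquad
0\to B\oplus t^{p-1}C\to C\xrightarrow{\ t\ }tC\to0 .
\]
As $C$ is exact, they give embeddings
$H_i(tC)\hookrightarrow H_{i+1}(t^{p-1}C)\hookrightarrow H_{i+2}(tC)$ for all
$i$. As $C$ is bounded, $tC$ must be exact. Hence so is $C/tC$, that is, $X/K$
is $\Fp$-acyclic. The same conclusion follows for every finite $p$-group, by
repeatedly dividing by a normal subgroup of order $p$.

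For general $K$, the transfer embeds $\widetilde H_*(X/K;\Fp)$ in
$\widetilde H_*(X/K_p;\Fp)=0$, where $K_p$ is a Sylow $p$-subgroup. It also
embeds $\widetilde H_*(X/K;\Q)$ in $\widetilde H_*(X;\Q)=0$. So $X/K$ is
acyclic over $\Q$ and over every $\Fp$, and therefore over $\Z$.
\end{proof}

\begin{thm}\label{weyl}
Let $N\in\HF$ and suppose that $c(S)\le d$ for all $S\le N$. Then
$c(N/H)\le d$ for every finite normal subgroup $H$ of $N$.
\end{thm}

\begin{proof}
Write $\overline S$ for the image in $N/H$ of a subgroup $S\le N$. We show by
induction on $\alpha$ that $c(\overline S)\le d$ whenever $S\in\HaF{\alpha}$.
If $S$ is finite, then $c(\overline S)=0$.

For $\alpha>0$ let $X$ be an $S$-CW-complex as in the definition of
$\HaF{\alpha}$, and put $K=S\cap H$. By Lemma~\ref{smith}, $X/K$ is an acyclic
$\overline S$-CW-complex. Its stabilisers are the groups $\overline{S_\sigma}$,
and $c(\overline{S_\sigma})\le d$ by induction. Consider the spectral sequence
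\cite[VII.7]{Br}
\[
E_1^{pq}=\prod_{\sigma}H^q(\overline{S_\sigma},V)\ \Longrightarrow\
H^{p+q}(\overline S,V),
\]
where $\sigma$ runs over representatives of the orbits of $p$-cells. It shows
that $i=c(\overline S)$ is at most $d+\dim X$, and in particular finite.

Suppose that $i>d$. Choose an $\FF$-acyclic $V$ with
$H^i(\overline S,V)\ne0$, and an exact sequence $0\to V'\to L\to V\to0$ with
$L$ free over $\Z\overline S$. Then $V'$ is $\FF$-acyclic, so
$H^{i+1}(\overline S,V')=0$ and hence $H^i(\overline S,L)\neq0$. Let
$\widetilde L$ be the free $\Z S$-module of the same rank as $L$. Since $K$ is
finite, $\widetilde L^K\cong L$ and $H^q(K,\widetilde L)=0$ for $q>0$. The
Hochschild--Serre spectral sequence now gives
$H^i(S,\widetilde L)\cong H^i(\overline S,L)\ne0$, contradicting $c(S)\le d$.
\end{proof}

\begin{rem}
The inequality $c(\Gamma)\le d$ is a cohomological variant of L\"uck's
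condition $b(d)$ \cite{L} and of Talelli's type $\Phi$ \cite{T}. Testing the
top degree on free modules is a standard device \cite[VIII.2]{Br}. An analogue
of Theorem~\ref{weyl} for the Gorenstein cohomological dimension can be found
in \cite[Proposition 3.7]{R}.
\end{rem}

\section{Classifying spaces for proper actions}\label{S4}

A model for $\underline EG$ is a $G$-CW-complex with finite stabilisers in
which every finite subgroup has a contractible fixed set. The least dimension
of such a complex is the \emph{Bredon geometric dimension} of $G$. We shall use
one case of the equivariant Whitehead theorem \cite[II.2]{tD}: if $F$ is
finite, an $F$-CW-complex in which every subgroup of $F$ has a contractible
fixed set is $F$-equivariantly contractible.

\begin{lem}\label{attach}
Let $W$ be a group with $c(W)\le d$, and let $r\ge2$. Let $Z$ be a possibly
empty $W$-CW-complex of dimension less than $r$, such that $Z^F$ is
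contractible for every non-trivial finite $F\le W$. Then $Z$ can be made
contractible by attaching free orbits of cells of dimension at most $r+d+1$.
\end{lem}

\begin{proof}
Attach free orbits of cells, in all dimensions, to obtain a contractible
$W$-CW-complex $E\supseteq Z$. Let $C_j=C_j(E)$ and let $M_j\le C_j$ be the
module of cycles. For $j\ge r$ the module $C_j$ is free over $\Z W$.

Let $F\le W$ be finite. The fixed sets of non-trivial subgroups have not
changed, so $E$ is $F$-equivariantly contractible and its augmented chain
complex splits over $\Z F$. Thus $M_r$ is a $\Z F$-summand of $C_r$. For any
$\Z W$-module $V$, it follows that $\Hom_\Z(M_r,V)$ is a $\Z F$-summand of the
coinduced module $\Hom_\Z(C_r,V)$. Hence $\Hom_\Z(M_r,V)$ is $\FF$-acyclic.

Put $s=r+d$. Shifting dimensions along $0\to M_j\to C_j\to M_{j-1}\to0$, and
using that $M_r$ is free abelian, we get
\[
\Ext^1_W(M_s,V)\cong\Ext^{d+1}_W(M_r,V)\cong H^{d+1}(W,\Hom_\Z(M_r,V))=0 .
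\]
So $M_s$ is projective. By the Eilenberg swindle, $M_s\oplus L$ is free for
some free module $L$.

The skeleton $E^{(s)}$ contains $Z$, is $(s-1)$-connected, and has $H_s=M_s$.
For each basis element of $L$, attach to it a free orbit of $s$-cells with
constant attaching maps. By the Hurewicz theorem, the resulting complex has
$\pi_s\cong H_s=M_s\oplus L$. Now attach a free orbit of $(s+1)$-cells along
each element of a basis of $M_s\oplus L$. The result is simply connected and
acyclic, hence contractible.
\end{proof}

\begin{proof}[Proof (of Theorem)]
Suppose that $\phi(G)\ge n$, so that $G$ is of type $\FP_n$. By
Lemma~\ref{small} we may take $d$ and $m$ as in Corollary~\ref{bounds}. The
finite subgroups of $G$ then have order at most $m$, and it remains to find a
finite-dimensional model for $\underline EG$.

For $k=m+1,m,\dots,1$ we construct a finite-dimensional $G$-CW-complex $Y_k$
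with finite stabilisers, in which every finite subgroup of order at least $k$
has a contractible fixed set. We start with $Y_{m+1}=\emptyset$, and $Y_1$ will
be the required model.

Given $Y=Y_{k+1}$, fix $r\ge2$ with $r>\dim Y$. Let $H$ run over
representatives of the conjugacy classes of subgroups of order $k$. The Weyl
group $W=N_G(H)/H$ satisfies $c(W)\le d$ by Theorem~\ref{weyl}. It acts on
$Y^H$, and a non-trivial finite subgroup $F/H\le W$ has the fixed set $Y^F$,
which is contractible because $|F|>k$. By Lemma~\ref{attach}, attaching free
$W$-orbits of cells turns $Y^H$ into a contractible complex $Z_H$ of dimension
at most $r+d+1$. Form $Y_k$ by gluing each $G\times_{N_G(H)}Z_H$ to $Y$ along
the map
\[
G\times_{N_G(H)}Y^H\to Y,\qquad [g,y]\mapsto gy .
\]
Then $\dim Y_k\le r+d+1$, however many conjugacy classes there are.

A new cell $[g,e]$, with $e$ a cell of $Z_H$ outside $Y^H$, has stabiliser
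$gHg^{-1}$, of order $k$. So the subgroups of order greater than $k$ keep their
fixed sets. For the same reason, the new cells fixed by a representative $H$
are exactly those of its own complex $Z_H$. Thus $Y_k^H=Z_H$ is contractible,
and so are the fixed sets of the conjugates of $H$. This completes the
induction.
\end{proof}

\begin{rem}
The strategy of making the fixed sets contractible from the largest finite
subgroups downwards, under a finiteness condition on the Weyl groups, comes
from Kropholler and Mislin \cite{KM} and L\"uck \cite{L}. The last paragraph in
the proof of Lemma~\ref{attach} is the usual argument of Eilenberg and Ganea
\cite[VIII.7]{Br}.
\end{rem}

\section{Lattices and actions on buildings}\label{S5}

The form of the bound that is used in practice needs neither
Section~\ref{S3} nor Section~\ref{S4}.

\begin{cor}\label{app}
Let $G\in\HF$ act as in the Theorem. If the finite subgroups of $G$ have
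unbounded orders, or if $G$ has a torsion-free subgroup of infinite
cohomological dimension, then $\phi(G)<n$.
\end{cor}

\begin{proof}
Over a torsion-free group $S$ every module is $\FF$-acyclic, so $c(S)$ is the
cohomological dimension of $S$. Now apply Lemma~\ref{small} and
Corollary~\ref{bounds}.
\end{proof}

\begin{rem}
Corollary~\ref{app} can replace the Theorem in both families of applications in
\cite{Ga}. The non-uniform lattices considered there have finite subgroups of
unbounded order, while groups such as $\SL_n(\Z[t])$ and
$\SL_n(\Z[t,t^{-1}])$, for $n\ge2$, contain free abelian groups of infinite
rank.
\end{rem}

\end{document}
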